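\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Detection of Noisy Exchangeable Vectors:\\ The Low-Degree Conjecture and Its Critical Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how to decide whether a vector in $\R^n$ is standard normal or is a noisy sample from a given permutation-invariant law. The low-degree conjecture predicts that no efficient test succeeds if polynomials of polylogarithmic degree fail on the noiseless law. The conjecture was recently refuted for matrices and higher-order tensors. We prove it for Gaussian vectors, against all tests, and show that the degree required is of order $\log n$. If the noise retains correlation $\rho$ and $\rho^2<2/5$, the critical degree is asymptotically $\log n/\operatorname{artanh}(1-\rho^2)$. For every other $\rho$ this formula is correct within a factor of six. The proof bounds a second moment by an orthogonal expansion indexed by integer partitions, and then continues analytically in the noise parameter. We also treat databases with $n$ exchangeable rows in $\R^d$, where the statement holds for $d\le c\log\log n$ and fails for $d\ge C\log\log n$.
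\end{abstract}

\section{Introduction}

An observer receives a vector $\s Y\in\R^n$ and must choose between two hypotheses. Under the null, its entries are independent standard normal variables. Under the alternative, a vector $\s X$ is drawn from a permutation-invariant law $P$, and $\s Y$ is a copy of $\s X$ corrupted by a little Gaussian noise. Suppose that polynomials of degree $D$ cannot tell $P$ from the null. How large must $D$ be to guarantee that \emph{no} test can tell the hypotheses apart?

The question comes from the \emph{low-degree method}, a standard source of evidence for computational hardness in statistics \cite{Hopkins,KWB}. Hopkins \cite{Hopkins} formalized the method as a conjecture about permutation-invariant arrays of any fixed order. It asserts that if the likelihood ratio, projected onto polynomials of degree $(\log n)^{1+\Omega(1)}$, has bounded norm, then no polynomial-time test detects a noisy version of the planted law with vanishing error. Holmgren and Wein \cite{HW} showed that for real-valued data the noise must perturb every entry, and proposed Ornstein--Uhlenbeck noise for the Gaussian null. Mao \cite{Mao} has now refuted the conjecture for every order at least two, including this Gaussian form. That leaves order one, the case of vectors.

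Hsieh, Kane, Kothari, Li, Mohanty and Tiegel \cite{HKKLMT} proved the prediction for Boolean vectors. For Gaussian vectors they ruled out statistics based on symmetric polynomials of degree $O(\log n/\log\log n)$, which leaves general tests open. The two cases differ because a symmetric function of bits depends on a single number, whereas a symmetric function of real entries sees all $n$ order statistics.

Our main result proves the conjecture for Gaussian vectors, with no restriction on the test. At a degree of order $\log n$, the noisy likelihood ratio is polynomially close in $L^1$ to its own low-degree part. We also determine the degree needed, with the exact leading constant when $\rho^2<2/5$ and within a factor of six otherwise. The starting point is an idea of Elimelech and Huleihel \cite{EH}, developed for detecting correlation between two shuffled vectors. They compute the second moment of a permutation mixture by Parseval's identity and group the multi-indices that differ by a reordering. This gives the generating function of integer partitions, which is bounded uniformly in $n$. We use a conditional form of this computation, and show that low-degree moments suffice to control it.

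The second part of the paper concerns databases with $n$ exchangeable rows and $d$ columns. The same degree suffices while $d\le c\log\log n$. Once $d\ge C\log\log n$, even exact agreement of polylogarithmically many moments does not prevent detection.

Several other works are related. The closest in spirit is by Chen and Li \cite{CL}. They show that low-degree indistinguishability from the Gaussian orthogonal ensemble at degree $C\log n$ rules out all eigenvalue tests after noise, and hence all tests when the planted law is orthogonally invariant. The quasi-polynomial form of the conjecture was refuted in \cite{BHJK}. The principle that bounded independence plus noise fools structured tests goes back to \cite{HLV}. Han and Niles-Weed \cite{HNW} bound the $\chi^2$-divergence of permutation mixtures. Our Lemma~\ref{lem:part} is their permanent bound, obtained from complex Gaussians and the AM--GM inequality, written in the language of \cite{EH}. Complex interpolation has been used before to handle noise, for example in population recovery \cite{PSW}.

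\section{Model Formulation}

\noindent\textbf{Preliminaries and notation.} Logarithms are natural and $\N=\{0,1,\dots\}$. We write $\gamma_s=\mathcal N(0,s^2\mathbf I)$, $\gamma=\gamma_1$, $Q=\gamma^{\otimes n}$ and $\gamma(f)=\int f\,\dd\gamma$. The norm $\|\cdot\|_q$ is taken under $\gamma$ or $Q$, according to the number of variables. A law is \emph{exchangeable} if it is invariant under permutations of its $n$ entries.

\medskip
\noindent\textbf{Probabilistic model.} Fix $\rho\in(0,1)$ and let $P=P_n$ be an exchangeable law on $\R^n$. The hypotheses are
\begin{equation}\label{eq:model}
\mathcal H_0:\ \s Y\sim Q,\qquad\qquad
\mathcal H_1:\ \s Y=\rho\s X+\sqrt{1-\rho^2}\,\s Z,
\end{equation}
where $\s X\sim P$ and $\s Z\sim Q$ are independent. We write $P_\rho$ for the law of $\s Y$ under $\mathcal H_1$.

\medskip
\noindent\textbf{Problem formulation.} A test $\phi$ has risk $\s R(\phi)=Q[\phi=1]+P_\rho[\phi=0]$. The least possible risk is $\s R^\star=1-d_{\s{TV}}(P_\rho,Q)$.

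\begin{definition}
Strong detection is possible if $\s R^\star\to0$ as $n\to\infty$. Weak detection is possible if $\limsup\s R^\star<1$.
\end{definition}

We assume that $P$ has finite moments of order $D$. Let $\mathcal L^{\le D}$ be the unique polynomial of degree at most $D$ with $\E_Pf=\E_Q[f\mathcal L^{\le D}]$ for all polynomials $f$ of degree at most $D$. The \emph{low-degree advantage} is
\[
A=\|\mathcal L^{\le D}\|_2\ge1 .
\]
It equals one exactly when $P$ and $Q$ have the same moments up to degree $D$. We do not assume that $P$ has a density. In this notation, the conjecture says that $A=O(1)$ at $D=(\log n)^{1+\Omega(1)}$ excludes strong detection in polynomial time.

\section{Phase Transition in the Degree}

We first state the impossibility results and then the tests that complement them. Both involve the constants
\[
\kappa^\star(\rho)=\frac{2}{\log\frac{2-\rho^2}{\rho^2}}=\frac1{\operatorname{artanh}(1-\rho^2)},
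\qquad
\kappa^+(\rho)=\begin{cases}\kappa^\star(\rho),&\rho^2<2/5,\\ 6\kappa^\star(\rho),&\rho^2\ge2/5.\end{cases}
\]

\noindent\textbf{Lower bounds.} In the next two theorems, $\rho\in(0,1)$ and $\kappa>\kappa^+(\rho)$ are fixed, $D\ge\kappa\log n$, and $(P_n)$ is any sequence of exchangeable laws.

\begin{theorem}[Impossibility of strong detection]\label{th:strong}
If $A=O(1)$, then $\s R^\star=\Omega(1)$. Moreover, $P_\rho$ is contiguous to $Q$.
\end{theorem}

\begin{theorem}[Impossibility of weak detection]\label{th:weak}
There is $c=c(\rho,\kappa)>0$ such that, for all large $n$,
\[
\s R^\star\ge1-\tfrac12\sqrt{A^2-1}-An^{-c}.
\]
In particular, $A=1+o(1)$ implies $\s R^\star=1-o(1)$.
\end{theorem}

Theorem~\ref{th:strong} proves the conjecture for Gaussian vectors at every fixed noise level. Symmetrizing a law does not increase $A$. Hence, for a law that is not exchangeable, the same risk bounds hold for all symmetric tests.

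\medskip
\noindent\textbf{Upper bounds.} For $f:\R\to[-1,1]$ with $\gamma(f)=0$, define an exchangeable law $P[f]$ by
\begin{equation}\label{eq:mix}
\frac{\dd P[f]}{\dd Q}(x)=\frac12\prod_{i=1}^n(1+f(x_i))+\frac12\prod_{i=1}^n(1-f(x_i))
=\sum_{|S|\text{ even}}\ \prod_{i\in S}f(x_i).
\end{equation}
Let $h_k$ be the orthonormal Hermite polynomial of degree $k$. Put $\tau^2=1-\rho^2/2$, $\beta^2=\rho^2/(2-\rho^2)$ and $F_k(y)=h_k(y/\tau)e^{-y^2/(4\tau^2)}$. The \emph{Hermite test} is
\[
\phi_{\s{Her}}(\s Y)=\mathbf 1\Big\{\Big|\frac1n\sum_{i=1}^nF_k(Y_i)-\gamma(F_k)\Big|\ge\frac{\beta^k}{2\sqrt{12k}}\Big\}.
\]

\begin{theorem}[Hermite test strong detection]\label{th:her}
Fix $\rho\in(0,1)$ and $0<\kappa<\kappa^\star(\rho)$. Let $k=\lfloor\frac\kappa2\log n\rfloor+1$ and $f(x)=h_k(\sqrt2x)e^{-x^2/2}$. Then $P[f]$ has $A=1$ for all $D\le\kappa\log n$, and $\s R(\phi_{\s{Her}})\to0$.
\end{theorem}

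For $\rho^2<2/5$ the transition at $\kappa^\star\log n$ is therefore sharp. Above it, an advantage of $1+o(1)$ makes every test asymptotically useless. Below it, even exact moment matching allows an efficient test with vanishing error. The next result shows that this formula for the threshold cannot hold for all $\rho$.

\begin{theorem}[Strong detection at low noise]\label{th:sin}
Let $\varepsilon=1-\rho^2<1/2$ and $0<\kappa<2(1-\sqrt{2\varepsilon})/\varepsilon$. There are exchangeable laws with $A=1+o(1)$ for all $D\le\kappa\log n$ for which strong detection is possible.
\end{theorem}

For $\varepsilon\le1/8$ the bound in Theorem~\ref{th:sin} is at least $1/\varepsilon>\kappa^\star$. Theorems~\ref{th:her} and \ref{th:sin} are proved in Section~\ref{sec:tests}. Table~\ref{tab} compares our results with \cite{HKKLMT}.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l||p{5.2cm}|p{4.6cm}|}
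\hline
&\textbf{Tests ruled out}&\textbf{Critical $D/\log n$}\\\hline
Previous work \cite{HKKLMT}&Based on symmetric polynomials of degree $O(\log n/\log\log n)$&--\\\hline
This paper, $\rho^2<2/5$&All&$\kappa^\star(\rho)$\\\hline
This paper, $\rho^2\ge2/5$&All&Between $\kappa^\star(\rho)$ and $6\kappa^\star(\rho)$\\\hline
\end{tabular}
\caption{Consequences of a small low-degree advantage for Gaussian vectors.}
\label{tab}
\end{table}

\section{Lower Bound via Polynomial Decomposition}\label{sec:lb}

To cover Section~\ref{sec:high} as well, we let the entries $X_i$ lie in $\R^d$. The definitions above apply unchanged, with degree meaning total degree in all $nd$ variables.

\subsection{Hermite polynomials and the noise operator}

Let $(h_v)_{v\in\N^d}$ be the orthonormal Hermite basis of $L^2(\gamma)$, and let $|v|=\sum_jv_j$. For complex $|z|\le1$, let $T_z$ be the contraction of $L^2(Q)$ that multiplies the Hermite component of degree $j$ by $z^j$. For $z\in[0,1]$, it maps a density to the density after noise with correlation $z$, and it contracts $L^1(Q)$.

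We use three classical facts. The first is Mehler's formula \cite{Janson}, in rescaled form. Given $s>0$, put $\tau^2=\rho^2s^2+1-\rho^2$ and $\beta=\rho s/\tau$. Then
\begin{equation}\label{eq:mehler}
\frac{\dd\mathcal N(\rho x,(1-\rho^2)\mathbf I)}{\dd\gamma_\tau}(y)=\sum_v\beta^{|v|}h_v(x/s)h_v(y/\tau).
\end{equation}
On the diagonal, for $0\le\theta<1$,
\begin{equation}\label{eq:diag}
\sum_v\theta^{|v|}h_v(x)^2=(1-\theta^2)^{-d/2}\exp\Big(\frac{\theta|x|^2}{1+\theta}\Big).
\end{equation}
The second is hypercontractivity \cite{Janson}: a polynomial $f$ of degree $k$ satisfies
\begin{equation}\label{eq:hyper}
\|f\|_q\le(q-1)^{k/2}\|f\|_2,\qquad q\ge2.
\end{equation}
The third is Rosenthal's inequality in the form of \cite{Pinelis}: independent centered variables satisfy $\|\sum\xi_i\|_q\le C(\sqrt q\,\|\sum\xi_i\|_2+q\|\max|\xi_i|\|_q)$ for $q\ge2$, with $C$ universal. Together with \eqref{eq:hyper}, it shows that if $f$ has degree $k$, $\gamma(f)=0$ and $q\ge4$, then
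\begin{equation}\label{eq:ros}
\Big\|n^{-1/2}\sum_if(x_i)\Big\|_q\le C\big(\sqrt q+q^{1+k/2}n^{-1/4}\big)\|f\|_2.
\end{equation}

The advantage enters through two inequalities. For polynomials $F$ on $(\R^d)^n$ and $f$ on $\R^d$ of degree at most $D$,
\begin{equation}\label{eq:adv}
|\E_PF|\le A\|F\|_2,\qquad |\E_Pf(X_1)-\gamma(f)|\le An^{-1/2}\|f\|_2.
\end{equation}
The first is Cauchy--Schwarz. The second follows from the first with $F=\frac1n\sum_if(x_i)-\gamma(f)$, by exchangeability.

\subsection{Proof outline}

All our impossibility results follow from one estimate.

\begin{prop}\label{prop:main}
Fix $\rho\in(0,1)$ and $\kappa>\kappa^+(\rho)$. There are $c>0$ and $n_0$ such that, for $n\ge n_0$, $d\le c\log\log n$, $D\ge\kappa\log n$ and every exchangeable $P$ on $(\R^d)^n$ with finite moments of order $D$,
\[
\Big\|\frac{\dd P_\rho}{\dd Q}-T_\rho\mathcal L^{\le D}\Big\|_1\le An^{-c}.
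\]
\end{prop}

We add the noise in two stages, with correlations $\rho_1$ and $\rho/\rho_1$, where $\rho_1$ is slightly larger than $\rho$. There are four steps.
\begin{enumerate}
\item \textbf{Integer partitions.} Conditionally on $\s X$, we bound the second moment of the shuffled density after the first stage by a sum over partitions.
\item \textbf{Polynomial approximation.} We approximate the one-row noise kernel by a polynomial of degree $D/2$. This step determines $\kappa^+$.
\item \textbf{A fractional moment.} We deduce that, off a small event, a small power of the conditional second moment has a controlled expectation under $P$.
\item \textbf{Analytic continuation.} The proposition is easy if the second stage has very small correlation. The fractional moment carries the estimate to $\rho/\rho_1$.
\end{enumerate}

\subsection{The proof of the lower bound}

Since $\kappa^+$ is right-continuous, we can fix $\rho_1\in(\rho,1)$ with $\kappa>\kappa^+(\rho_1)$. Set
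\[
r=\rho_1^2,\qquad K=(1-r^{1/4})^{-d},\qquad k_0=\big\lfloor\min\{\tfrac1{40},\tfrac\kappa4\}\log n\big\rfloor .
\]
Then $4k_0\le D$. Below, $c,C>0$ depend only on $\rho$ and $\kappa$ and may change from line to line, and $n$ is large in terms of $\rho$ and $\kappa$. We choose the constant in the hypothesis on $d$ so that $d\le\log\log n$ and $K\le\sqrt{\log n}$. Factors of the form $(C\log n)^{Cd}$ are then $n^{o(1)}$. We write $\s H=L^2(\gamma)$, and $\|\cdot\|$ without a subscript denotes its norm or the corresponding operator norm.

As in \cite{EH}, let $[\alpha]$ be the set of reorderings of $\alpha\in\N^n$.

\begin{lemma}\label{lem:part}
Let $u_1,\dots,u_n\in\s H$, and let $\lambda_0\ge\lambda_1\ge\cdots$ be the eigenvalues of $\Sigma=\frac1n\sum_iu_i\otimes u_i$. Then $g(y)=\frac1{n!}\sum_{\sigma\in\mathbb S_n}\prod_iu_{\sigma(i)}(y_i)$ satisfies
\begin{equation}\label{eq:part}
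\|g\|_2^2\le\sum_{[\alpha]}\prod_{i=1}^n\lambda_{\alpha_i}.
\end{equation}
If $\lambda_1\le1-\delta$ with $\delta>0$, then $\|g\|_2^2\le\max\{1,\lambda_0\}^n\exp(\operatorname{tr}\Sigma/\delta)$.
\end{lemma}

For $\lambda_k=r^k$, the right side of \eqref{eq:part} is the generating function of partitions into at most $n$ parts, which is the second moment found in \cite{EH}.

\begin{proof}
Let $(f_k)$ be an orthonormal eigenbasis of $\Sigma$. The coefficient $\hat g(\alpha)=\ip{g,f_{\alpha_1}\otimes\dots\otimes f_{\alpha_n}}$ depends only on $[\alpha]$. For independent standard complex Gaussians $\zeta_k$, put
\[
\Phi=\prod_{i=1}^n\sum_k\ip{u_i,f_k}\zeta_k=\sum_{[\alpha]}|[\alpha]|\,\hat g(\alpha)\,\zeta_{\alpha_1}\cdots\zeta_{\alpha_n}.
\]
Monomials from different classes are orthogonal, and the one from $[\alpha]$ has second moment $n!/|[\alpha]|$. Parseval's identity gives
\[
\E|\Phi|^2=n!\sum_{[\alpha]}|[\alpha]|\,\hat g(\alpha)^2=n!\,\|g\|_2^2 .
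\]
By AM--GM, $|\Phi|^2\le(\sum_k\lambda_k|\zeta_k|^2)^n$, and the right side has mean $n!\sum_{[\alpha]}\prod_i\lambda_{\alpha_i}$. This proves \eqref{eq:part}. A class is determined by the multiplicities of $1,2,\dots$, so the sum is at most $\max\{1,\lambda_0\}^n\prod_{k\ge1}(1-\lambda_k)^{-1}$. Finally, $-\log(1-\lambda)\le\lambda/\delta$ on $[0,1-\delta]$.
\end{proof}

Let $\psi(x)=\sum_v\rho_1^{|v|}h_v(x)h_v\in\s H$ be the density of $\mathcal N(\rho_1x,(1-r)\mathbf I)$ with respect to $\gamma$. For a set $\Omega\subset\R^d$, define the truncated density and its missing mass by
\[
u(x)=\mathbf 1_\Omega\,\psi(x),\qquad\nu(x)=1-\ip{u(x),1}\in[0,1].
\]
The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:approx}
There are sets $\Omega,\mathcal B\subset\R^d$ and a polynomial map $p:\R^d\to\s H$ of degree at most $D/2$ such that
\begin{equation}\label{eq:apa}
\gamma(\|p-\psi\|^2)\le n^{-c},\qquad\gamma(\|p\|^4)\le n^{1-c},\qquad\|\gamma(p)-1\|\le n^{-1/2-c},
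\end{equation}
and
\begin{equation}\label{eq:apb}
\begin{gathered}
P[X_1\notin\mathcal B]\le An^{-1-c},\qquad \E_P\,\nu(X_1)\le An^{-1-c},\\
\E_P\big[\mathbf 1_{\mathcal B}(X_1)\|u(X_1)-p(X_1)\|\big]\le An^{-1/2-c}.
\end{gathered}
\end{equation}
\end{lemma}

For $x\in(\R^d)^n$, let $g_x$ be the function of Lemma~\ref{lem:part} with $u_i=u(x_i)$. It is the density of a shuffled noisy copy of $x$, restricted to $\Omega^n$. In particular, $\|g_x\|_1\le1$. Define
\[
\psi_0(x)=\sum_{1\le|v|\le k_0}\rho_1^{|v|}h_v(x)h_v,\qquad W=\Big\|n^{-1/2}\sum_i\psi_0(X_i)\Big\|^2 .
\]

\begin{lemma}\label{lem:good}
With $P$-probability at least $1-An^{-c}$, we have $\|g_{\s X}\|_2\le e^{C(W+K)}$.
\end{lemma}

\begin{proof}
Put $\xi_i=u(X_i)-1-\psi_0(X_i)$. We claim that, with probability at least $1-An^{-c}$,
\begin{gather}
\sum_i\nu(X_i)\le1,\qquad\Big\|n^{-1/2}\sum_i\xi_i\Big\|\le1,\qquad\frac1n\sum_i\|\xi_i\|^2\le n^{-c},\label{eq:g1}\\
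\sum_{|v|,|w|\le k_0}\Big|\frac1n\sum_ih_v(X_i)h_w(X_i)-\mathbf 1\{v=w\}\Big|\le n^{-c}.\label{eq:g2}
\end{gather}

The first bound in \eqref{eq:g1} follows from \eqref{eq:apb} and Markov's inequality. For the other two, write
\[
\xi_i=(u-p)(X_i)+(\gamma(p)-1)+\chi(X_i),\qquad\chi=p-\gamma(p)-\psi_0 .
\]
By \eqref{eq:apb}, $n^{-1/2}\sum_i\|(u-p)(X_i)\|\le n^{-c}$ with the required probability. Squaring this also bounds $\frac1n\sum_i\|(u-p)(X_i)\|^2$. The constant term is negligible by \eqref{eq:apa}.

It remains to treat $\chi$, which is centered under $\gamma$ and has degree at most $D/2$. We have $\sum_{|v|>k_0}r^{|v|}\le Kr^{k_0/2}$, and \eqref{eq:hyper} gives $\gamma(\|\psi_0\|^4)\le9^{k_0}K^2$. So \eqref{eq:apa} yields $\gamma(\|\chi\|^2)\le n^{-c}$ and $\gamma(\|\chi\|^4)\le n^{1-c}$. By the second inequality in \eqref{eq:adv},
\[
\E_P\|\chi(X_1)\|^2\le An^{-c}.
\]
The terms of $\frac1n\sum_{i\ne j}\ip{\chi(x_i),\chi(x_j)}$ belonging to different unordered pairs are orthogonal under $Q$. This polynomial therefore has $L^2(Q)$ norm at most $\sqrt2\,\gamma(\|\chi\|^2)$. The first inequality in \eqref{eq:adv} now gives $\E_P\|n^{-1/2}\sum_i\chi(X_i)\|^2\le An^{-c}$, and Markov's inequality completes \eqref{eq:g1}.

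Each polynomial $F$ inside the absolute value in \eqref{eq:g2} has degree at most $2k_0$ and $\|F\|_2\le3^{k_0}/\sqrt n$. Hence $\E_P|F|\le\sqrt A\,\|F\|_4\le A\,9^{k_0}/\sqrt n$. There are at most $4^{k_0+d}$ terms and $36^{k_0}\le n^{1/10}$, which proves \eqref{eq:g2}.

Now assume \eqref{eq:g1} and \eqref{eq:g2}. Let $\Sigma=\frac1n\sum_iu(X_i)\otimes u(X_i)$, let $\Pi$ be the projection orthogonal to the constant function $1$, and let $\delta=(1-r)/2$. By \eqref{eq:g2}, the operator $\frac1n\sum_i\psi_0(X_i)\otimes\psi_0(X_i)$ has norm at most $r+n^{-c}$ and trace at most $K+1$. With the last bound in \eqref{eq:g1}, this gives
\[
\|\Pi\Sigma\Pi\|\le1-\delta,\qquad\operatorname{tr}\Sigma\le CK .
\]
In particular $\lambda_1\le1-\delta$, by the min--max principle. Also $\ip{1,\Sigma1}\le1$, and the vector $b=\Pi\Sigma1=\frac1n\sum_i(1-\nu(X_i))\Pi u(X_i)$ satisfies
\[
\sqrt n\,\|b\|\le\sqrt W+1+\Big(\sum_i\nu(X_i)^2\Big)^{1/2}(\operatorname{tr}\Sigma)^{1/2}\le\sqrt W+C\sqrt K .
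\]
On a unit vector $a\cdot1+f$ with $f\perp1$, the quadratic form of $\Sigma$ is at most
\[
a^2+2\|b\|\|f\|+(1-\delta)\|f\|^2\le1+\|b\|^2/\delta .
\]
Thus $\lambda_0\le1+\|b\|^2/\delta$, and Lemma~\ref{lem:part} gives $\|g_{\s X}\|_2^2\le\exp((n\|b\|^2+\operatorname{tr}\Sigma)/\delta)$.
\end{proof}

\begin{lemma}\label{lem:frac}
Let $M(x)=\max\{1,\|g_x\|_2\}$. There are an event $G$ and a constant $a=a(\rho,\kappa)>0$ such that
\[
P[G^c]\le An^{-c},\qquad M\le e^{Ck_0}\text{ on }G,\qquad\E_P[\mathbf 1_GM^a]\le CAe^K .
\]
\end{lemma}

\begin{proof}
Write $W=\sum_{k=1}^{k_0}r^k|V_k|^2$, where $V_k=(n^{-1/2}\sum_ih_v(X_i))_{|v|=k}$. The dimension $N_k$ of $V_k$ is at most $Kr^{-k/4}$, because $\sum_{k\ge0}N_kr^{k/4}=K$.

Fix $t\in[K,k_0]$ and $k\le k_0$, and let $j=\lceil t/k\rceil$. Then $\max\{t,k\}\le jk\le2k_0$, and so $(4j)^{1+k/2}\le e^{4jk}\le n^{1/5}$. By \eqref{eq:ros},
\[
\E_Q\ip{\theta,V_k}^{4j}\le(Cj)^{2j}|\theta|^{4j}\qquad\text{for all }\theta\in\R^{N_k}.
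\]
Average this over a standard normal $\theta$, using $(4j-1)!!\ge(2j/e)^{2j}$ and $\E|\theta|^{4j}\le(N_k+4j)^{2j}$. We obtain
\[
\E_Q|V_k|^{4j}\le\big(C(N_k+j)\big)^{2j}\le(C_1tr^{-k/4})^{2j}
\]
for a constant $C_1$. The polynomial $|V_k|^{2j}$ has degree $2jk\le D$. So \eqref{eq:adv} and Markov's inequality give
\[
P\big[|V_k|^2>C_1tr^{-k/2}\big]\le Ar^{jk/4}\le Ar^{(t+k)/8}.
\]
Summing over $k$, we find a constant $C_2$ with
\begin{equation}\label{eq:tail}
P[W>C_2t]\le CAr^{t/8},\qquad K\le t\le k_0 .
\end{equation}

Let $G$ be the intersection of $\{W\le C_2k_0\}$ with the event of Lemma~\ref{lem:good}. The first two claims follow. Moreover, for some constant $C_3$ we have $P[G,\,M>e^{C_3t}]\le CAr^{t/8}$ for all $t\ge K$, the event being empty when $t\ge k_0$. Choose $a$ with $aC_3\le\min\{1,\frac1{16}\log\frac1r\}$ and integrate this tail bound.
\end{proof}

We also need the two-constants theorem \cite{Ransford}. Let $F$ be holomorphic on a bounded domain with $|F|\le M_2$, and suppose $\limsup|F|\le M_1\le M_2$ on a part $E$ of the boundary. Then $|F(z)|\le M_1^{\omega}M_2^{1-\omega}$, where $\omega$ is the harmonic measure of $E$ seen from $z$.

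\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $g=\E_P[\mathbf 1_Gg_{\s X}]$. Since $P$ is exchangeable, $\mu=P_{\rho_1}-gQ$ is a nonnegative measure. Its mass $\eta$ satisfies
\[
\eta\le P[G^c]+n\,\E_P\nu(X_1)\le An^{-c}.
\]
Let $\ell=T_{\rho_1}\mathcal L^{\le D}$ and $\Delta=g-\ell$. Then $\|\ell\|_2\le A$, and $\E_{P_{\rho_1}}f=\ip{\ell,f}$ whenever $\deg f\le D$.

\emph{Near zero.} For a polynomial $f$ of degree $j\le k_0$,
\[
|\ip{\Delta,f}|=\Big|\int f\,\dd\mu\Big|\le\big(\eta\,\E_{P_{\rho_1}}f^2\big)^{1/2}\le(\eta A3^j)^{1/2}\|f\|_2 .
\]
Thus the component of $\Delta$ of degree $j\le k_0$ has norm at most $An^{-c}3^{j/2}$. For the higher components we use $\|\Delta\|_2\le Ae^{Ck_0}$, which follows from Lemma~\ref{lem:frac}. For a small enough constant $z_0>0$ and all $|z|\le z_0$, we get
\begin{equation}\label{eq:small}
\|T_z\Delta\|_2\le An^{-c}\sum_{j\ge0}(\sqrt3z_0)^j+A(z_0e^C)^{k_0}\le An^{-c}.
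\end{equation}

\emph{Near the real segment.} Fix a measurable $f$ with $|f|\le1$. The functions
\[
F(z)=\E_Q[f\,T_z\Delta],\qquad F_x(z)=\E_Q[f\,T_zg_x]
\]
are holomorphic in the unit disc. We have $|F_x|\le M(x)$ on the disc, by $L^2$ contraction, and $|F_x|\le1$ on $[0,1)$, by $L^1$ contraction. Hence $|F_x(z)|\le M(x)^{\omega(z)}$, where $\omega$ is the harmonic measure of the unit circle in the disc slit along $[0,1)$. Extended by zero on the slit, $\omega$ is continuous in the disc.

Choose a convex open neighborhood $U$ of $[0,\rho/\rho_1]$, inside the disc, on which $\omega\le a$. By Lemma~\ref{lem:frac},
\begin{equation}\label{eq:big}
|F(z)|\le\E_P[\mathbf 1_GM^a]+\|\ell\|_2\le CAe^K,\qquad z\in U .
\end{equation}

\emph{Interpolation.} Decrease $z_0$ so that $z_0<\rho/\rho_1$ and $\{|z|\le z_0\}\subset U$. Apply the two-constants theorem in $U\setminus\{|z|\le z_0\}$, using \eqref{eq:small} and \eqref{eq:big}. For some $\vartheta>0$ depending only on $\rho$ and $\kappa$,
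\[
|F(\rho/\rho_1)|\le(An^{-c})^{\vartheta}(CAe^K)^{1-\vartheta}.
\]
Since $e^K=n^{o(1)}$ and $f$ was arbitrary, $\|T_{\rho/\rho_1}g-T_\rho\mathcal L^{\le D}\|_1\le An^{-c}$. Finally, $\dd P_\rho/\dd Q-T_{\rho/\rho_1}g$ is the density of $\mu$ after the second stage of noise, so its $L^1$ norm is $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:weak}]
The constant term in the Hermite expansion of $\mathcal L^{\le D}$ is $1$, so $\|T_\rho\mathcal L^{\le D}-1\|_2\le\sqrt{A^2-1}$. Proposition~\ref{prop:main} gives $2d_{\s{TV}}(P_\rho,Q)\le\sqrt{A^2-1}+An^{-c}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:strong}]
By Proposition~\ref{prop:main} and Cauchy--Schwarz, every event $E$ satisfies
\[
P_\rho[E]\le A\sqrt{Q[E]}+An^{-c}.
\]
This proves contiguity. It also shows that a test with Type-I error at most $1/(4A^2)$ has Type-II error at least $1/2-An^{-c}$.
\end{proof}

\section{Exchangeable Databases in Growing Dimension}\label{sec:high}

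We now consider \eqref{eq:model} for $n\times d$ databases, where $P$ is only assumed invariant under permutations of the rows. The dimension $d=d_n$ may grow.

\medskip
\noindent\textbf{Lower bounds.} The degree needed for vectors continues to suffice up to dimension of order $\log\log n$.

\begin{theorem}[Impossibility of detection]\label{th:db}
Fix $\rho\in(0,1)$ and $\kappa>\kappa^+(\rho)$. There is $c>0$ such that Theorems~\ref{th:strong} and \ref{th:weak} hold for all $d\le c\log\log n$.
\end{theorem}

Indeed, the proofs of those theorems used only Proposition~\ref{prop:main}, which covers this range.

\medskip
\noindent\textbf{Upper bounds.} Appending independent standard normal columns changes neither $A$ nor $\s R^\star$. So Theorems~\ref{th:her} and \ref{th:sin} hold in every dimension, and for $\rho^2<2/5$ the threshold $\kappa^\star\log n$ is sharp whenever $d=o(\log\log n)$. The range of dimensions in Theorem~\ref{th:db} is optimal up to the constant.

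\begin{theorem}[Scan test strong detection]\label{th:scan}
Fix $\rho\in(0,1)$ and $B\ge1$. There is $C_0$ such that, if $d\ge C_0\log\log n$ and $D\le(\log n)^B$, then some sequence of row-exchangeable laws has $A=1$ and $\s R^\star\to0$.
\end{theorem}

\noindent\textbf{Discussion.} The test behind Theorem~\ref{th:scan} searches a list that may have superpolynomial size. The theorem thus marks the limit of the information-theoretic statement. It does not refute the computational conjecture for databases.

\subsection{Upper bounds}\label{sec:tests}

\noindent\textbf{Hermite test.} We prove Theorem~\ref{th:her}. The inequality $|h_k(x)|\le e^{x^2/4}$ \cite{Indritz} gives $|f|\le1$ and $|F_k|\le1$. With $s^2=1/2$,
\[
f\,\dd\gamma=2^{-1/2}h_k(x/s)\,\dd\gamma_s .
\]
So $f$ is orthogonal in $L^2(\gamma)$ to all polynomials of degree less than $k$. Each term of \eqref{eq:mix} with $S\ne\emptyset$ is then orthogonal to all polynomials of degree less than $2k$. As $2k>\kappa\log n$, we get $A=1$.

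Under $\mathcal H_1$, conditionally on the sign in \eqref{eq:mix}, the $Y_i$ are independent. By \eqref{eq:mehler}, their common law is $\gamma\pm2^{-1/2}\beta^kh_k(y/\tau)\gamma_\tau$. The mean of $F_k(Y_i)$ therefore differs from $\gamma(F_k)$ by $2^{-1/2}\beta^kI_k$, where $I_k=\int h_k(x)^2e^{-x^2/4}\,\dd\gamma(x)$. By \eqref{eq:diag},
\[
\sum_{k\ge0}I_k\theta^k=\sqrt{2/3}\,(1-\theta)^{-1/2}(1-\theta/3)^{-1/2}.
\]
Hence $I_k\ge\sqrt{2/3}\binom{2k}k4^{-k}\ge(6k)^{-1/2}$, and the mean shifts by at least $\beta^k/\sqrt{12k}$. Hoeffding's inequality gives
\[
\s R(\phi_{\s{Her}})\le4\exp\Big(-\frac{n\beta^{2k}}{96k}\Big).
\]
Since $\kappa^\star=1/\log(1/\beta)$, we have $n\beta^{2k}\ge\beta^2n^{1-\kappa/\kappa^\star}$, and the risk tends to zero.\qed

\medskip
\noindent\textbf{Sine test.} We prove Theorem~\ref{th:sin}. Choose $\theta\in(0,1-\sqrt{2\varepsilon})$ and $b\in(2/(1-\theta)^2,1/\varepsilon)$ with $2\theta b\ge\kappa$. Let $\xi^2=b\log n$, and take $P[f]$ with $f(x)=\sin(\xi x)$.

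The squared Hermite coefficient of $f$ at degree $j$ is at most $e^{-\xi^2}\xi^{2j}/j!$. Different terms of \eqref{eq:mix} have disjoint Hermite supports. Since $D\le\theta l\xi^2$ for $l\ge2$, the Poisson lower tail bound gives
\[
A^2-1\le\sum_{l\ge2}n^l\,\mathbb P\big[\operatorname{Poisson}(l\xi^2)\le D\big]\le\sum_{l\ge2}\big(n^{1-b(1-\theta)^2/2}\big)^l\longrightarrow0 .
\]
After noise, the two components have one-entry densities $1\pm n^{-b\varepsilon/2}\sin(\rho\xi y)$ with respect to $\gamma$. The statistic $\frac1n\sum_i\sin(\rho\xi Y_i)$ has mean zero under the null and mean $\pm(\frac12-o(1))n^{-b\varepsilon/2}$ under these components. Its variance is at most $1/n$ in each case. As $b\varepsilon<1$, comparing its absolute value with $\frac14n^{-b\varepsilon/2}$ achieves strong detection.\qed

\medskip
\noindent\textbf{Scan test.} We prove Theorem~\ref{th:scan}. By appending columns, we may assume $d=\lceil C_0\log\log n\rceil$. Put
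\[
k=\lfloor\rho^2d/e\rfloor,\qquad N=\binom dk,\qquad\Lambda=N\rho^{2k}\ge e^k,\qquad q=(\log n)^{B+1}.
\]
Choose $C_0$ so that $\Lambda^{1/4}\ge q$ for large $n$. Let $V(x)\in\R^N$ have coordinates $n^{-1/2}\sum_i\prod_{j\in S}x_{ij}$, indexed by the $k$-subsets $S$ of the columns. Define $U(x,y)=\ip{V(x),V(y)}/|V(x)|$, with $U=0$ if $V(x)=0$.

First let $\s X\sim Q$, and let $\s Y$ be its noisy copy. Then $\ip{V(\s X),V(\s Y)}$ has mean $N\rho^k=\sqrt{N\Lambda}$. Pairs of distinct rows contribute at most $2N$ to its variance, and equal rows at most $N^23^k/n=o(1)$. Also $\E|V(\s X)|^2=N$. By the inequalities of Chebyshev and Markov, the symmetric function
\[
\pi(x)=\mathbb P\big[U(x,\s Y)\ge\Lambda^{1/4}\,\big|\,\s X=x\big]
\]
satisfies $\E_Q\pi\to1$.

By \cite[Lemma 4]{EH}, the number of row-permutation classes of multi-indices of degree $j$ is at most $d^j$ times the number of partitions of $j$, hence at most $(2d)^j$. The row-symmetric polynomials of degree at most $D$ thus form a space of dimension at most $(2d)^{D+1}$. The Richter--Tchakaloff theorem \cite{BT} states that the integrals of $m$ integrable functions under a probability measure are reproduced by a probability measure with at most $m+1$ atoms. Apply it to $Q$, with these polynomials and $\pi$. Let $\mathcal A$ be the set of atoms, and obtain $P$ by permuting the rows of a sampled atom uniformly at random. Then $A=1$, $\E_P\pi\to1$ and $|\mathcal A|=e^{o(q)}$.

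The test rejects the null when $\max_{x\in\mathcal A}U(x,\s Y)\ge\Lambda^{1/4}$. Its Type-II error is at most $1-\E_P\pi=o(1)$. Since $q^{1+k/2}=n^{o(1)}$, inequality \eqref{eq:ros} gives $\|U(x,\cdot)\|_q\le C\sqrt q$ for every $x$. The Type-I error is therefore at most $|\mathcal A|(C/\sqrt q)^q=o(1)$.\qed

\section{Conclusion and Outlook}

We proved the low-degree conjecture for exchangeable Gaussian vectors against all tests, and identified the orders of the degree and of the row dimension at which this conclusion breaks down. Two questions remain open.
\begin{enumerate}
\item For $\rho^2\ge2/5$ we know the critical value of $D/\log n$ only within a factor of six. As $\varepsilon=1-\rho^2\to0$, it lies between $(2-o(1))/\varepsilon$ and $6/\varepsilon$. What is its exact value?
\item Beyond dimension of order $\log\log n$, the conjecture can only be a statement about efficient tests. Is there a dimension at which it fails for row-exchangeable databases with a polynomial-time test, and if so, how small can it be?
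\end{enumerate}

\appendix
\section{Proof of Lemma~\ref{lem:approx}}\label{app}

We expand the kernel at a scale $s$ and truncate at a degree $m\le D/2$ of order $\log n$. Both are chosen below. Put $\tau^2=rs^2+1-r$, $\beta=\rho_1s/\tau$ and $w=\dd\gamma_\tau/\dd\gamma$, and define
\[
p(x)(y)=\mathbf 1_\Omega(y)w(y)\sum_{|v|\le m}\beta^{|v|}h_v(x/s)h_v(y/\tau),\qquad
t(x)^2=\sum_{|v|>m}\beta^{2|v|}h_v(x/s)^2 .
\]
As a function of $y$, the omitted part of the series \eqref{eq:mehler} has mean zero and norm $t(x)$ in $L^2(\gamma_\tau)$. Therefore
\begin{equation}\label{eq:err}
\|u(x)-p(x)\|\le\big(\sup\nolimits_\Omega w\big)^{1/2}t(x),\qquad
|\ip{u(x)-p(x),1}|\le\gamma_\tau(\Omega^c)^{1/2}t(x).
\end{equation}
Uniformly in $x$ and in $\theta\in[\beta^2,1]$,
\begin{equation}\label{eq:t}
t(x)\le n^{o(1)}\beta^m\theta^{-m/2}\exp\Big(\frac{\theta|x|^2}{2s^2(1+\theta)}\Big).
\end{equation}
For $\theta\le1-1/m$, this follows from $\beta^{2|v|}\le(\beta^2/\theta)^m\theta^{|v|}$ and \eqref{eq:diag}. For larger $\theta$, it follows from the case $\theta=1-1/m$.

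We also use the truncated exponential $E_m(a)=\sum_{j\le m}a^j/j!$. Markov's inequality for a Poisson variable and Stirling's bound give
\begin{equation}\label{eq:E}
E_m(a)\ge\frac{e^a}{m+1}\quad(0\le a\le m),\qquad E_m(a)\ge\frac{(ea/m)^m}{e\sqrt m}\quad(a\ge m).
\end{equation}

\medskip
\noindent\textbf{The case $r<2/5$.} Take $s^2=1/2$ and $\Omega=\R^d$. Then $u=\psi$, $\nu=0$, $w\le\tau^{-d}=n^{o(1)}$ and $\beta^2=r/(2-r)<1/4$. Since $\kappa>1/\log(1/\beta)$, we can take $m=\lfloor b\log n\rfloor$ with
\[
\frac1{2\log(1/\beta)}<b<\min\Big\{\frac\kappa2,\frac1{2\log2}\Big\}.
\]
This gives $\beta^m\le n^{-1/2-c}$ and $2^m\le n^{1/2-c}$.

With $\theta=3/10$, inequality \eqref{eq:t} gives $t^2\le n^{o(1)}(5/6)^me^{6|x|^2/13}$, which proves the first bound in \eqref{eq:apa}. For $|v|\le m$ we have $\beta^{2|v|}\le2^m8^{-|v|}$, so \eqref{eq:diag} gives $\|p(x)\|^2\le n^{o(1)}2^me^{2|x|^2/9}$. This proves the second bound. With $\theta=1-1/m$ we get $\gamma(t)\le n^{o(1)}\beta^m$, which proves the third because $\gamma(\psi)=1$.

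Let $\mathcal B=\{|x|^2\le2m/\beta^2\}$. We claim that
\begin{equation}\label{eq:maj}
t(x)\le n^{o(1)}\beta^mE_m(|x|^2/2),\qquad x\in\mathcal B .
\end{equation}
Write $|x|^2=2m\lambda$. If $\lambda\le1$, use \eqref{eq:t} with $\theta=1$ and then \eqref{eq:E}. If $1<\lambda\le\beta^{-2}$, use $\theta=1/\lambda$, then \eqref{eq:E} and the elementary inequality
\[
\frac12\log\lambda+\frac{2\lambda}{1+\lambda}\le1+\log\lambda,\qquad\lambda\ge1 .
\]

Next, $\gamma((|x|^2/2)^j)=\Gamma(j+d/2)/\Gamma(d/2)\le j!\,(j+1)^d$. So the polynomial $E_m(|x|^2/2)$, of degree $2m\le D$, has mean at most $n^{o(1)}$ and $L^2(\gamma)$ norm at most $n^{o(1)}2^m$. The second inequality in \eqref{eq:adv} gives
\[
\E_PE_m(|X_1|^2/2)\le An^{o(1)}.
\]
With \eqref{eq:err} and \eqref{eq:maj}, this proves the last bound in \eqref{eq:apb}. With \eqref{eq:E} and Markov's inequality, it gives $P[X_1\notin\mathcal B]\le An^{o(1)}\beta^{2m}\le An^{-1-c}$.

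\medskip
\noindent\textbf{The case $r\ge2/5$.} Take $s^2=2$ and $m=\lfloor\frac\kappa2\log n\rfloor$. Then $\tau^2=1+r$ and $\beta^2=2r/(1+r)$. Bernoulli's inequality gives $(2-r)/r\le\beta^{-8}$, so $\kappa>6\kappa^\star(\rho_1)\ge3/\log(1/\beta^2)$. Also $\kappa>12/\log4>8$. Hence
\[
\beta^m\le n^{-3/4-c},\qquad m\ge4\log n .
\]
Fix $b\in(0,1/2)$ with $(1+2b)r/(1+r)<1/2$, and let $\Omega=\{|y|^2\le2(1+b)\log n\}$. Gaussian tail bounds and the formula for $w$ give
\[
\gamma(\Omega^c)\le n^{-1-b+o(1)},\qquad\gamma_\tau(\Omega^c)\le n^{-1/2},\qquad\sup\nolimits_\Omega w\le n^{1/2}.
\]
Let $\theta=1-1/m$ and $J(x)=\exp\big(\theta|x|^2/(4+4\theta)\big)$. Then $J(x)\le e^{|x|^2/8}$ and $\gamma(J^4)=(2m-1)^{d/2}=n^{o(1)}$. Define the polynomial $\nu_0=1-\ip{p,1}$. By \eqref{eq:err} and \eqref{eq:t},
\begin{equation}\label{eq:pt}
\|u-p\|\le n^{-1/2-c}J,\qquad|\nu-\nu_0|\le n^{-1-c}J .
\end{equation}

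By \eqref{eq:pt}, it suffices to prove \eqref{eq:apa} with $u$ in place of $p$. By \eqref{eq:diag} and the choice of $b$, we have $\gamma(\|\psi\|^{2+4b})=n^{o(1)}$. The kernel $\psi(x)(y)$ is symmetric in $x$ and $y$, so H\"older's inequality gives
\[
\gamma(\|u-\psi\|^2)=\gamma(\mathbf 1_{\Omega^c}\|\psi\|^2)\le n^{-c}.
\]
Next, $\|u(x)\|^2\le\sup_{y\in\Omega}\psi(x)(y)\le n^{1+b+o(1)}$. Therefore
\[
\gamma(\|u\|^4)\le n^{(1+b)(1-2b)+o(1)}\gamma(\|\psi\|^{2+4b})\le n^{1-c}.
\]
Finally, $\|\gamma(u)-1\|=\gamma(\Omega^c)^{1/2}\le n^{-1/2-c}$.

For \eqref{eq:apb}, let $\mathcal B=\{|x|^2\le8m\}$. By \eqref{eq:adv},
\[
\E_PE_m(|X_1|^2/8)\le A\|e^{|x|^2/8}\|_2=A\,2^{d/4}.
\]
With \eqref{eq:E}, this gives
\[
\E_P[(\mathbf 1_{\mathcal B}J)(X_1)]\le An^{o(1)},\qquad P[X_1\notin\mathcal B]\le An^{o(1)}e^{-m}\le An^{-3}.
\]
Together with \eqref{eq:pt}, these prove the first and last bounds in \eqref{eq:apb}.

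It remains to bound $\E_P\nu(X_1)$. Since $0\le\nu\le1$ and $\gamma(\nu)=\gamma(\Omega^c)$, inequality \eqref{eq:pt} gives
\[
\gamma(\nu_0)\le n^{-1-c},\qquad\|\nu_0\|_2\le n^{-1/2-c},\qquad\|\nu_0\|_4\le2 .
\]
By \eqref{eq:adv}, $\E_P\nu_0(X_1)\le An^{-1-c}$ and $\E_P\nu_0(X_1)^2\le4A$. With all functions evaluated at $X_1$, we conclude that
\[
\E_P\nu\le P[\mathcal B^c]+\E_P[\mathbf 1_{\mathcal B}|\nu-\nu_0|]+\E_P\nu_0+\big(P[\mathcal B^c]\,\E_P\nu_0^2\big)^{1/2}\le An^{-1-c}.
\]
This completes the proof.\qed

\end{document}
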